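# Ballistic and arrested phases of constrained classical chaos: a proof at arbitrarily weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a driven Heisenberg chain indicate that kinetic constraints can switch the classical out-of-time-ordered correlator (OTOC) from ballistic spreading to complete arrest. We prove that both phases exist, on the infinite lattice and in every dimension, once the drive carries an arbitrarily weak noise shared by the two copies of the system. The couplings used in the simulations are covered. For weak constraints, an arbitrarily small perturbation grows to order one everywhere inside a light cone, whose speed approaches the causal limit as the constraint is removed. For strong constraints, it stays exponentially localised forever and every spin eventually stops. Without noise, we solve the edge of the unconstrained light cone exactly and exclude freezing over an explicit range of constraints. Arrest at strictly zero noise remains unproved.

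---

Statistical mechanics presumes that a many-body system forgets the details of its preparation. In classical systems this loss of memory is usually attributed to chaos, which magnifies a small local disturbance and carries it across the sample. The process is measured by the classical OTOC, or decorrelator, which compares two copies that initially differ at one site [1].

Kinetic constraints, introduced to model glasses [2], work against such spreading by letting a spin move only in a suitable environment. Deger, Roy and Lazarides found numerically that a constraint of this type drives a kicked Heisenberg chain from a ballistic phase into one where the decorrelator stops and the spins freeze [3]. Further simulations placed the transition in the directed percolation class, for the spin model and for a stochastic automaton mimicking it [4]. Related transitions occur in measured or controlled spin chains [5,6], and a field theory has been developed for damage spreading in random automata [7].

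Both phases of Ref. [3] are statements about infinite times, which simulations cannot settle. Proofs of chaos in conservative systems often rely on weak noise, as for the standard map and for finitely many coupled standard maps at strong nonlinearity [8]. Exact results for extended systems include light-cone correlations of quantum circuits and kicked chains [9,10], and two-point functions of special classical circuits [11]. We know of no proof of either phase in the constrained spin model, with or without noise.

Here we prove both, keeping the Hamiltonian, the constraint and the couplings of Ref. [3]. Our one modification is a small random rotation accompanying each kick, of any amplitude $\sigma>0$ below a fixed bound. We also obtain quantitative information: the limiting butterfly velocity, and upper bounds on the scrambling time and the localisation length. The thresholds in these theorems depend on $\sigma$, so they do not settle the case $\sigma=0$. For that case we give two separate exact results.

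We place unit vectors $\mathbf S_x$, with $z$ components $z_x$, on the sites of $\mathbb Z^d$. Distances are $|x|=\sum_i|x_i|$ and time is counted in periods $T$. The Hamiltonian alternates between $J\sum_{\langle xy\rangle}z_xz_y+h\sum_xz_x$ and a transverse field $g$, each acting for half a period. A spin lies in the *cone* if $z_x\ge\cos\pi\phi$, and we call it a *defect* otherwise. A site is *active* if at least one neighbour is a defect. Inactive spins do not move, while active ones obey

$$
\mathbf S_x(t+1)=N_x(t)\,X_\gamma\,Z_{\theta_x(t)}\,\mathbf S_x(t),\qquad \theta_x=K\sum_{y\sim x}z_y+\frac{hT}{2}. \tag{1}
$$

Here $X$ and $Z$ are rotations about the first and third axes, $K=JT/2>0$ and $\gamma=gT/2\in(0,\pi)$. The $N_x(t)$ are independent and Haar-uniform among rotations by at most $\sigma$, with $\sigma<\min(\gamma,\pi-\gamma)$. The model of Ref. [3] has $\sigma=0$, $K=\pi$ and $\gamma=72^\circ$.

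Copy $A$ starts from independent uniform spins. Copy $B$ differs only in that its spin at the origin is rotated by $Z_\varepsilon$, with $0<\varepsilon\le1$. The decorrelator is

$$
D(x,t)=1-\mathbf S^A_x(t)\cdot\mathbf S^B_x(t), \tag{2}
$$

and it vanishes for $|x|>t$. Both copies see the same $N_x(t)$, so the added rotation leaves $D$ unchanged at any site that is active in both. Our results involve the constants

$$
\lambda=\ln(K\chi)-1,\qquad \chi=\min_\pm\sin(\gamma\pm\sigma),\qquad M=\frac{\sigma}{\sigma-\sin\sigma}, \tag{3}
$$

and the fraction $q=\cos^2(\pi\phi/2)$ of the sphere outside the cone.

**Theorem 1 (ballistic phase).** *Let $\sigma>0$ and $\lambda>0$. For any $v,\zeta\in(0,1)$ there are $\phi_1>0$, $\eta>0$ and $t_0$ such that, for all $\phi\le\phi_1$ and all $\varepsilon$,*

$$
\Pr[D(x,t)\ge\eta]\ge1-\zeta\quad\text{whenever}\quad |x|+\lambda^{-1}\ln(1/\varepsilon)\le v\,(t-t_0). \tag{4}
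$$

**Theorem 2 (arrested phase).** *Let $\sigma>0$, $\phi<1$ and $2\pi(1-\phi)+\sigma<\gamma$, with $K$ and $h$ arbitrary.*

*(a) If $\vartheta\equiv8\sqrt d\,(2d+1)^3(Mq)^{1/4}\le1/2$, then*

$$
\Pr[D(x,t)\neq0\text{ for some }t]\le2\,\vartheta^{|x|/3}, \tag{5}
$$

*and almost surely every spin moves only finitely many times.*

*(b) For $d=1$, the condition $Mq<1/2$ already implies that, almost surely, $D$ stays in a finite interval forever and every spin moves finitely many times. The confinement of $D$ also holds if all sites receive the same rotation $N(t)$.*

At the couplings of Ref. [3], $\lambda>0$ for every $\sigma\le12^\circ$, because $\pi\sin60^\circ>e$. The hypotheses of Theorem 2 hold for $\phi$ close enough to 1. Hence, **for every $0<\sigma\le12^\circ$ and every $d$, the onset of localisation lies strictly between $\phi=0$ and $\phi=1$.** For example, at $\sigma=12^\circ$ the chain is arrested for $\phi\ge0.97$. In the last case of Theorem 2(b), each pulse sequence defines a deterministic and exactly translation-invariant dynamics, and almost every such sequence arrests chaos.

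The rate $\lambda$ has a nonzero limit as $\sigma\to0$, because it originates in the interactions. This is seen most directly in the noiseless model.

**Theorem 3 (no noise).** *Let $\sigma=0$.*

*(a) For $\phi=0$ and any unit lattice vector $\mathbf e$, the decorrelator on its leading edge is exactly*

$$
\langle D(k\mathbf e,k+1)\rangle=\tfrac23\langle1-\cos\omega_k\rangle,\qquad \omega_{k+1}=2K\sin\gamma\;U_k\sin\frac{\omega_k}{2}, \tag{6}
$$

*where $\omega_0=\varepsilon$ and the $U_k$ are independent and uniform on $[-1,1]$. If $K\sin\gamma<e$, it decays exponentially in $k$. If $K\sin\gamma>e$, it eventually stays above a positive constant independent of $\varepsilon$.*

*(b) For $0<\phi<\gamma/2\pi$, a site at distance $\ell\ge1$ from the nearest defect becomes active after exactly $\ell-1$ periods. Almost surely, every site is active infinitely often.*

The edge exponent $\ln(K\sin\gamma)-1$ has the form of the known strong-kick approximation for a single kicked top [12], but here it is exact at every coupling. For Ref. [3] it equals $0.0945\ldots>0$. The unconstrained front seen there therefore moves at exactly one site per period, and freezing is impossible for $\phi<0.2$.

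We now describe the mechanisms behind Theorems 1 and 2; the proofs are in the Supplementary Material. Along the edge of the light cone, a perturbation travels by a single path and is multiplied by one factor per step. Inside the cone many paths contribute, and they could cancel.

We exclude cancellations with a third copy. One noise rotation is resampled in a way that leaves $A$ unchanged but turns $B$ into a new copy $\tilde B$. The copies $B$ and $\tilde B$ differ at only one site, so an interior point of the original cone lies on the *edge* of their cone. There they separate, and they cannot both remain close to $A$. This transports damage along any light-like segment, regardless of the damage already present. Weak constraints create only short-lived frozen islands, and chaining segments between them reaches every point in Eq. (4).

For strong constraints, two adjacent defects remove each other in one period. Activity can continue only if a new defect appears in exactly that period. Such coincidences are rare, so the families of defects die out and leave permanently frozen regions that the decorrelator cannot cross.

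In summary, the constraint-driven transition of Ref. [3] exists under arbitrarily weak noise, in every dimension. We have not shown that the two phases meet at a single point, or derived the exponents measured in Ref. [4]. The main open problem is to remove the noise. Reference [4] observed persistent local oscillators in the noiseless frozen phase. Theorem 2 shows that noise destroys them, but at $\sigma=0$ one must rule out that long-lived structures slowly erode their surroundings.

### References

1. A. Das *et al.*, Phys. Rev. Lett. **121**, 024101 (2018).
2. G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).
3. A. Deger, S. Roy and A. Lazarides, Phys. Rev. Lett. **129**, 160601 (2022); arXiv:2202.11726.
4. A. Deger, A. Lazarides and S. Roy, *Constrained dynamics and directed percolation*, arXiv:2206.07724.
5. J. Willsher, S.-W. Liu, R. Moessner and J. Knolle, Phys. Rev. B **106**, 024305 (2022).
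6. E. Shmalo, J. H. Pixley, M. Kulkarni, S. Gopalakrishnan and D. A. Huse, arXiv:2606.09297.
7. A. Nahum and S. Roy, arXiv:2603.22439.
8. A. Blumenthal, J. Xue and L.-S. Young, Ann. Math. **185**, 285 (2017); A. Blumenthal, J. Xue and Y. Yang, Commun. Math. Phys. **389**, 121 (2022).
9. P. W. Claeys and A. Lamacraft, *Maximum velocity quantum circuits*, arXiv:2003.01133.
10. B. Gutkin, P. Braun, M. Akila, D. Waltner and T. Guhr, arXiv:2004.08386.
11. A. Christopoulos, A. De Luca, D. L. Kovrizhin and T. Prosen, arXiv:2307.01786.
12. V. Constantoudis and N. Theodorakopoulos, Phys. Rev. E **56**, 5189 (1997).
13. I. Marcovici, M. Sablik and S. Taati, arXiv:1712.05500; S. Taati, arXiv:2105.00725.
14. M. Raginsky, IEEE Trans. Inf. Theory **62**, 3355 (2016).
15. P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

---

# Supplementary Material

> Section I proves Theorem 3. Section II establishes growth and transport of damage without constraints, and Sec. III uses these to prove Theorem 1. Section IV proves Theorem 2 by a branching comparison.

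We write $\langle\cdot\rangle_t$ for the average conditioned on the history up to time $t$, and $\langle F;E\rangle$ for the average of $F$ times the indicator of $E$. Constants $C$ may change between lines but never depend on the state, on $\phi$ or on $\varepsilon$. The vector $\mathbf P_x=X_\gamma Z_{\theta_x}\mathbf S_x$ is the updated spin before the noise acts.

Three elementary facts are used throughout.

First, rotating spins about $\hat{\mathbf z}$ by angles that depend only on $z$ components preserves the uniform product measure. Indeed, given all the $z_x$, the azimuths are independent and uniform.

Second, the law of $N$ has density at most $\pi/(\sigma-\sin\sigma)$ with respect to Haar measure. The rotations taking one given unit vector to another form a circle. Those of angle at most $\sigma$ lie within $2\sigma$ of each other, so they occupy a fraction at most $\sigma/\pi$ of that circle. Thus, for any fixed unit vector $\mathbf V$, the vector $N\mathbf V$ has density at most $M$ with respect to the uniform measure. Its $z$ component has density at most $M/2$ on $[-1,1]$.

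Third, any variable $U$ with bounded density on $[-1,1]$ satisfies

$$
\langle(1-U^2)^{-1/4}\rangle\le C,\qquad \langle|\sin cU|^{-1/2}\rangle\le Cc^{-1/2}\quad(0<c\le K). \tag{S1}
$$

## I. Results without noise

*Proof of Theorem 3(a).* At time 1, copy $A$ is again uniformly distributed. Copy $B$ differs only at the origin, where its spin is $X_\gamma Z_\varepsilon X_\gamma^{-1}\mathbf S^A_0(1)$.

Let $H_k$ be the half-space $y\cdot\mathbf e\ge k$, for $k\ge1$. At time $k$ the two copies agree on $H_k$. Apply to these spins the $z$ rotations generated by the bonds inside $H_k$, and call the result at site $k\mathbf e$ the vector $\hat{\mathbf S}_k$. This operation preserves the uniform product measure. Its results in $H_{k+1}$, after the fixed rotation $X_\gamma Z_{hT/2}$, are the spins at time $k+1$. By induction, $\mathbf S^A_0(1),\hat{\mathbf S}_1,\hat{\mathbf S}_2,\dots$ are independent and uniform.

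In either copy,

$$
\mathbf S_{k\mathbf e}(k+1)=X_\gamma Z_{\alpha_k}\hat{\mathbf S}_k,\qquad \alpha_k=Kz_{(k-1)\mathbf e}(k)+hT/2 .
$$

The angle $\alpha_k$ depends only on earlier members of the independent sequence. Put $\omega_k=\alpha_k^B-\alpha_k^A$, and let $\bar\alpha_k$ be the mean of the two angles. The difference of the two new spins is

$$
2\sin(\omega_k/2)\;X_\gamma\big(\hat{\mathbf z}\times Z_{\bar\alpha_k}\hat{\mathbf S}_k\big).
$$

Its $z$ component is $2\sin(\omega_k/2)\sin\gamma$ times a Cartesian component of a fresh uniform vector, which is uniform on $[-1,1]$. Half its squared length has conditional mean $\frac23(1-\cos\omega_k)$. The same computation applies at $k=0$ with $\omega_0=\varepsilon$. This gives Eq. (6).

Let $\kappa_0=K\sin\gamma$. Since $|\omega_{k+1}|\le\kappa_0|U_k||\omega_k|$, we have $\langle|\omega_k|^s\rangle\le[\kappa_0^s/(1+s)]^k$. For $\kappa_0<e$ and small $s>0$ this decays exponentially, and $1-\cos\omega\le2|\omega|^s$.

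For $\kappa_0>e$, put $y_k=2|\sin(\omega_k/2)|$, so that $y_{k+1}=2|\sin(\kappa_0U_ky_k/2)|$. As $y_k\to0$, the conditional mean of $(y_k/y_{k+1})^s$ tends to $\kappa_0^{-s}/(1-s)$, which is below 1 for small $s$. For $y_k$ bounded away from zero, Eq. (S1) bounds the conditional mean of $y_{k+1}^{-s}$. Hence $\langle y_{k+1}^{-s}\rangle\le\mu\langle y_k^{-s}\rangle+C$ for some $\mu<1$. Jensen's inequality then bounds $\langle D\rangle=\langle y_k^2\rangle/3$ from below at late times, independently of $\varepsilon$. ∎

The next lemma also allows noise. Let $\ell_y(t)$ be the distance from $y$ to the nearest defect.

**Lemma 1 (melting).** *Let $\sigma\ge0$ and $2\pi\phi+\sigma<\gamma$. If $\ell_y(t)\ge1$, then $\ell_y(t+1)=\ell_y(t)-1$. If $\sigma>0$ and $\ell_y(t)=0$, then $\ell_y(t+1)\ge k$ has conditional probability at most $\delta^k$, where $\delta=M(1-q)$.*

*Proof.* An active spin in the cone ends at polar angle at least $\gamma-\pi\phi-\sigma>\pi\phi$, so it becomes a defect. Defects appear only next to defects, and the first claim follows.

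For the second, the ball of radius $k-1$ about $y$ must lie entirely in the cone at time $t+1$. It contained a defect at time $t$. Had it also contained a cone spin, it would have contained one adjacent to a defect, and that spin would have left the cone. So all of its spins, at least $k$ in number, were defects that entered the cone. These events are conditionally independent, each with probability at most $\delta$. ∎

*Proof of Theorem 3(b).* The melting time follows from Lemma 1. Almost surely, for every $t$ some site has $\ell_y(0)=t$, so defects exist at all times. Every cone spin therefore becomes active later. An inactive defect turns its neighbours into defects, and so becomes active one period later. ∎

## II. Results for the unconstrained noisy lattice

From now on $\sigma>0$. The *free* dynamics is Eq. (1) applied at every site. We first show that it equilibrates locally, adapting the entropy method for noisy reversible automata [13].

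**Lemma 2 (equilibration).** *Under the free dynamics, the law of any finite set of spins converges in total variation to the uniform law, uniformly in the initial state. The same holds if only a fixed finite set of spins evolves, with the others held constant.*

*Proof.* Let $Q$ be the symmetric noise kernel on one sphere, and let $\mathcal H(f)=\int f\ln f$ for a density $f$. Jensen's and Pinsker's inequalities give

$$
\mathcal H(f)-\mathcal H(Qf)\ge\int f\ln\frac{f}{Q^2f}\ge\tfrac12\|f-Q^2f\|_1^2 .
$$

Some power $Q^{2k}$ has a kernel bounded below by $c>0$. Therefore

$$
c\|f-1\|_1\le\|f-Q^{2k}f\|_1\le k\|f-Q^2f\|_1 .
$$

Also $\mathcal H(Qf)\le\|Qf-1\|_2^2\le M\|f-1\|_1^2$. Together these give $\mathcal H(Qf)\le\kappa\,\mathcal H(f)$ for some $\kappa<1$.

The same $\kappa$ works for any number of spins with independent noise [14]. To see this, expand the output relative entropy by the chain rule. In each term, replace conditioning on earlier outputs by conditioning on earlier inputs, which can only increase it by convexity. Then apply the one-spin bound.

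Let $\mathcal H(\Lambda,t)$ be the relative entropy of the spins in $\Lambda$ with respect to the uniform law, and let $\Lambda^+$ be $\Lambda$ together with its neighbours. The deterministic step maps the uniform law on $\Lambda^+$ to the uniform law on $\Lambda$. Data processing gives $\mathcal H(\Lambda,t+1)\le\kappa\,\mathcal H(\Lambda^+,t)$. Since $\mathcal H(\Lambda,1)\le|\Lambda|\ln M$,

$$
\mathcal H(\Lambda,t)\le\kappa^{t-1}(2t-1)^d\,|\Lambda|\ln M\to0 .
$$

For a finite evolving set, take $\Lambda$ to be that set and $\Lambda^+=\Lambda$. Pinsker's inequality concludes the proof. ∎

Now assume $\lambda>0$ and fix $\lambda'\in(0,\lambda)$. We control the separation of two copies through negative moments, a standard device for random flows [15].

Consider two copies of the free dynamics that initially agree away from the origin. Let $\Delta_k$ be the difference of their $z$ components at $(k\mathbf e,k)$. Let $\rho_k=\sqrt{1-z^2}$ for the spin at $((k+1)\mathbf e,k)$, which is the same in both copies. Set

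$$
w_k=2\rho_k|\sin(K\Delta_k/2)| .
$$

**Lemma 3 (edge).** *There are $s_0\in(0,\frac12]$ and $C$ such that, for all initial states and all $k$,*

$$
\langle|\Delta_k|^{-s_0}\rangle\le C\big[1+(w_0e^{\lambda'k})^{-s_0}\big].
$$

*Proof.* At time $k$ the copies agree beyond distance $k$ from the origin. At site $(k+1)\mathbf e$ they therefore have the same spin $\mathbf S$, and their angles $\theta$ differ by $K\Delta_k$. After the $z$ rotation the spins differ by $w_k\mathbf u_k$. Here $\mathbf u_k$ is a horizontal unit vector along $\pm\hat{\mathbf z}\times Z_{\bar\theta}\mathbf S$, and $\bar\theta$ is the mean angle. Thus

$$
\Delta_{k+1}=w_kU_k,\qquad U_k=\hat{\mathbf z}\cdot NX_\gamma\mathbf u_k,\qquad w_{k+1}=2\rho_{k+1}|\sin(Kw_kU_k/2)| .
$$

Given the history up to time $k$, the variables $U_k$ and $\rho_{k+1}$ are independent, since they involve noise at different sites. Equation (S1) gives

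$$
w_{k+1}\le Kw_k,\qquad \langle(w_k/w_{k+1})^{1/2}\rangle_k\le C . \tag{S2}
$$

We next compute the mean growth when $w_0$ is small. Fix $n_0$. For $1\le k<n_0$, both $w_k$ and $\Delta_k$ are $O(w_0)$, so

$$
\langle\ln(w_{k+1}/w_k)\rangle_k=\ln K+f_1(\mathbf u_k)+f_2(\mathbf P_{(k+2)\mathbf e}(k))+O(w_0^2).
$$

Here $f_1$ and $f_2$ are the noise averages of $\ln|U_k|$ and $\ln\rho_{k+1}$. They are bounded and continuous, being convolutions of integrable functions with a bounded density, and $f_1$ is even. As $w_0\to0$, we may replace $\bar\theta$ by the angle in the first copy, with an error that vanishes uniformly.

The resulting expression is a bounded local function of one copy. By Lemma 2, its mean approaches the equilibrium value for large $k$, uniformly in the initial state. In equilibrium,

$$
\langle f_2\rangle=\int_0^1\ln\sqrt{1-z^2}\,dz=\ln2-1,\qquad \langle f_1\rangle\ge\ln(\chi/2).
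$$

The second relation holds because $\mathbf u_k$ is uniform on the equator, $\ln|\cos|$ has mean $-\ln2$, and $X_\gamma^{-1}N^{-1}\hat{\mathbf z}$ has polar angle in $[\gamma-\sigma,\gamma+\sigma]$. The equilibrium growth rate is therefore at least $\lambda$.

Choose $\lambda''\in(\lambda',\lambda)$. By Eq. (S2), the early steps have mean growth bounded below. Hence there are $n_0$ and $w_*$ such that $Y=\ln(w_{n_0}/w_0)$ has mean at least $\lambda''n_0$ whenever $w_0\le w_*$. Equation (S2) also gives $Y\le n_0\ln K$ and $\langle e^{-Y/2}\rangle\le C^{n_0}$. Taylor's theorem then yields, for small enough $s_0$,

$$
\langle e^{-s_0Y}\rangle\le1-s_0\lambda''n_0+Cs_0^2\le e^{-s_0\lambda'n_0}.
$$

For $w_0>w_*$, Eq. (S2) bounds $\langle w_{n_0}^{-s_0}\rangle$ by a constant. The argument can be restarted at any time, so

$$
\langle w_{k+n_0}^{-s_0}\rangle_k\le e^{-s_0\lambda'n_0}w_k^{-s_0}+C .
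$$

Iterate this, use Eq. (S2) for any leftover steps, and note that $|\Delta_k|\ge w_k/K$. ∎

We now allow the two copies to differ everywhere. We measure the damage at a site by

$$
a_x=\min_\pm|z_x^A\pm z_x^B|\le1,\qquad\text{so that}\qquad D\ge a_x^2/2 .
$$

Since $z$ rotations preserve $z$ components, and $X_\gamma$ preserves lengths,

$$
|\mathbf P^A_x\pm\mathbf P^B_x|\ge a_x . \tag{S3}
$$

**Lemma 4 (hop).** *Let $s=s_0/4$. There is $C_0\ge1$ such that, under the free dynamics, for any two states and all $y$, $\mathbf e$ and $n\ge1$,*

$$
\langle a_{y+n\mathbf e}(t+n+1)^{-s}\rangle_t\le C_0\big[1+(a_y(t)\,e^{\lambda'n})^{-s}\big].
$$

*Proof.* Take $y=0$ and $t=0$. Write $a=a_0(0)$ and $a'=a_{n\mathbf e}(n+1)$. At the cost of a constant factor, we may replace the single rotation $N_0(0)$ by a Haar rotation. Represent it as $N'R(\psi)$, where $N'$ is Haar and $R(\psi)$ is a rotation about $\mathbf P_0^A$ by an independent uniform angle. Copy $A$ does not depend on $\psi$.

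Define $\tilde B$ in the same way as $B$, but with an independent angle $\tilde\psi$. At time 1, $B$ and $\tilde B$ agree away from the origin. At the origin their difference has a uniform direction and length

$$
2\,|\mathbf P^A_0\times\mathbf P^B_0|\;\big|\sin\tfrac12(\psi-\tilde\psi)\big| .
$$

By Eq. (S3),

$$
|\mathbf P^A\times\mathbf P^B|=\tfrac12|\mathbf P^A-\mathbf P^B||\mathbf P^A+\mathbf P^B|\ge a/\sqrt2 ,
$$

because the larger of the two norms is at least $\sqrt2$.

Apply Lemma 3 to $B$ and $\tilde B$, starting at time 1. Equation (S1) gives $\langle w_0^{-1/2}\rangle\le Ca^{-1/2}$. Their $z$ difference $\Delta$ at $(n\mathbf e,n+1)$ therefore satisfies

$$
\langle|\Delta|^{-s_0}\rangle\le\Gamma\equiv C\big[1+(ae^{\lambda'n})^{-s_0}\big].
$$

Condition on all randomness except $\psi$ and $\tilde\psi$. At $(n\mathbf e,n+1)$, the value $z^A$ is then fixed, while $z^B$ and $z^{\tilde B}$ are independent and identically distributed. If both lie within $u$ of $z^A$, or both within $u$ of $-z^A$, then $|\Delta|\le2u$. This is the usual symmetrisation bound for concentration functions. With Jensen's and Markov's inequalities it gives

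$$
\Pr[a'\le u]\le2\Pr[|\Delta|\le2u]^{1/2}\le2\big[(2u)^{s_0}\Gamma\big]^{1/2}.
$$

Integrating this tail yields $\langle a'^{-s_0/4}\rangle\le C\Gamma^{1/4}$, which is the claim. ∎

## III. Results for weak constraints

We restore the constraint. Damage must now be able to wait at a site while a frozen island melts.

**Lemma 5 (waiting).** *For any $\phi$ and any two states, $\langle(a_y(t)/a_y(t+1))^{1/2}\rangle_t\le1+2M$.*

*Proof.* It suffices to show that $a_y(t+1)\le u\,a_y(t)$ has probability at most $2Mu$ for $u<1$. If $y$ is inactive in both copies, $a_y$ is unchanged. If it is active in both, the new values of $z^A\pm z^B$ are $\hat{\mathbf z}\cdot N(\mathbf P^A\pm\mathbf P^B)$, and the bound follows from Eq. (S3) and the density bound. If it is active in one copy, that copy's new $z$ has density at most $M/2$ while the other is fixed. ∎

*Proof of Theorem 1.* Fix a target $(x,t)$ satisfying the condition in Eq. (4), and take $\lambda'\in(v\lambda,\lambda)$. Choose $n$ so large that

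$$
(2C_0+1)e^{-s\lambda'n}\le\mu\equiv e^{-sv\lambda(n+1)} .
$$

We take $\phi$ small enough for Lemma 1 to apply, and reduce it finitely many more times below. A *capture* means that a defect enters the cone. At any site and step, its conditional probability is at most $\delta=M(1-q)$, which vanishes as $\phi\to0$.

*A moving marker.* Starting at time 1, divide time into blocks of $n+1$ steps, and place a marker at $y=0$. At the start of a block define

$$
G=\max_{A,B}\ \max_{|y'-y|\le2n}\ell_{y'},\qquad \nu(y)=\sum_i\max\big(\lceil|y_i-x_i|/n\rceil-1,\,0\big).
$$

There is always a hop $y\to y+n\mathbf e$ that lowers $\nu$ by one, or keeps it at zero if it is already zero. Choose such a hop at the start of the block.

Call the block *quiet* if neither copy has a capture within distance $3n$ of $y$. If $G=0$ and the block is quiet, the marker makes the hop. Otherwise it stays. We follow

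$$
\Phi=a_y^{-s}\,e^{s\lambda'n\nu(y)}\,e^{bG},\qquad b=\ln\Lambda+s\lambda'n,\qquad \Lambda=(1+2M)^{n+1}.
$$

Primes on $\Phi$, $G$ and $a_y$ denote values at the end of the block, and averages are conditioned on its start. Lemma 5 gives $\langle(a_y/a_y')^r\rangle\le\Lambda$ at a fixed site, for $0<r\le\frac12$. There are three contributions to $\langle\Phi'\rangle$.

(i) *Quiet block with $G=0$.* All spins within $2n$ of $y$ remain defects, and hence remain active. The final spins at $y+n\mathbf e$ thus coincide with those of the free dynamics. Every site within $2n$ of the new position starts with $\ell\le n$, so Lemma 1 gives $G'=0$. Lemma 4 and $a_y\le1$ bound this contribution by $2C_0e^{-s\lambda'n}\Phi+C_0$.

(ii) *Quiet block with $G\ge1$.* Lemma 1 gives $G'\le G-1$. The contribution is at most $\Lambda e^{-b}\Phi=e^{-s\lambda'n}\Phi$.

(iii) *Block that is not quiet.* Here $G'\le G+I$, where $I$ is the largest jump of an $\ell_{y'}$ from zero during the block, over both copies and $|y'-y|\le2n$. Let $V=2(n+1)(6n+1)^d$. The block fails to be quiet with probability at most $V\delta$, and $\Pr[I\ge k]\le V\delta^k$ by Lemma 1. By Cauchy–Schwarz, the contribution is at most

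$$
\Phi\,\Lambda^{1/2}\Big[V\delta+V\sum_{k\ge1}(e^{2b}\delta)^k\Big]^{1/2}.
$$

For small $\phi$ this is at most $e^{-s\lambda'n}\Phi$.

Only one of (i) and (ii) applies to a given starting state. Therefore

$$
\langle\Phi'\rangle\le\mu\Phi+C_0 . \tag{S4}
$$

*The initial condition.* Let $E$ be the event that all spins within $2n$ of the origin are defects at times 0 and 1, in both copies. For small $\phi$ it has probability at least $1-\zeta/4$.

On $E$, the origin is active at time 0 and $G=0$ at time 1. At time 0 we have $|\mathbf P_0^A\pm\mathbf P_0^B|\ge2\sqrt{1-z_0^2}\,\sin(\varepsilon/2)$. The density bound and Eq. (S1) give $\langle a_0(1)^{-s};E\rangle\le C\varepsilon^{-s}$. Since $n\nu(0)\le|x|$, iterating Eq. (S4) over $j$ blocks gives

$$
\langle\Phi_j;E\rangle\le C\mu^j\varepsilon^{-s}e^{s\lambda|x|}+\frac{C_0}{1-\mu}.
$$

This is at most a constant $C_1$ whenever

$$
v(n+1)j\ge|x|+\lambda^{-1}\ln(1/\varepsilon). \tag{S5}
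$$

By Markov's inequality, $\Phi_j\le4C_1/\zeta$ except with probability $\zeta/2$. In that case

$$
a_y\ge a_*,\qquad|y-x|\le R,\qquad G\le R,
$$

where $a_*>0$ and the integer $R$ do not depend on $j$, $x$, $\varepsilon$ or $\phi$.

*The final approach.* Take $j$ maximal subject to $1+(n+1)j\le t-(5R+2)$. With $t_0=5R+n+3$, the condition in Eq. (4) implies Eq. (S5). Between $5R+2$ and $5R+n+2$ steps remain.

For small $\phi$, with probability at least $1-\zeta/4$ there is no capture within distance $R+2$ of $x$ during these steps. Every site in that ball starts with $\ell\le3R+2$. After $3R+2$ steps the ball therefore consists of defects in both copies, and it stays that way.

Let the marker wait for those $3R+2$ steps. It then makes at most $R$ unit hops along a shortest path to $x$, each taking two steps, and waits at $x$ until time $t$. Lemma 5, and Lemma 4 with $n=1$, show that each of these boundedly many stages costs a constant factor. Hence

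$$
\langle a_x(t)^{-s};\text{no capture}\rangle\le Ca_*^{-s}.
$$

A last use of Markov's inequality bounds $a_x(t)$ below by a positive constant, except with a further probability $\zeta/4$. Since $D\ge a_x^2/2$, Eq. (4) follows. ∎

## IV. Results for strong constraints

In this section $\delta=Mq\ge q$. The condition $2\pi(1-\phi)+\sigma<\gamma$ forces every active defect into the cone. The defects of either copy therefore obey three rules:

- A defect with no neighbouring defect persists.
- A defect with a neighbouring defect disappears at the next step.
- A cone spin can become a defect only next to a defect. It does so with conditional probability at most $\delta$, independently of other sites.

**Families of defects.** A *life* is a maximal time interval during which a given site is a defect. Its last time is the first time in that interval at which a neighbour is also a defect, so it can be recognised when it occurs.

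To each life born at time $t\ge1$, assign by a fixed rule a parent among the neighbouring lives present at $t-1$. This organises the lives into trees rooted at the initial defects. Call a birth *late* if $t-1$ is the parent's last time, and *early* otherwise.

After an early birth at time $t$, parent and child are adjacent defects, so $t$ is the last time of both. All children of that child are then late. Two consecutive births in a line of descent are never both early, so a line of $k$ births contains at least $\lfloor k/2\rfloor$ late ones.

Describe such a line by its root and, for each birth, a direction and a label (early or late). There are at most $(4d)^k$ descriptions per root. If a life in the line has last time $\tau$, its child must be born at $\tau$ if early, and at $\tau+1$ if late. Each late birth is thus a trial whose place and time are known one step in advance. It succeeds with conditional probability at most $\delta$.

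Lines in distinct trees use distinct trials. Follow any finite collection of described lines forward in time, stopping if a requirement fails or two trials coincide. The indicator of not having stopped, multiplied by $\delta^{-1}$ for each successful trial, is a supermartingale. So the probability of completing all trials is at most $\delta$ to the power of their number. Each root contributes a further factor $q\le\delta$.

Consequently, for distinct sites $u_i$,

$$
\Pr[\text{each }u_i\text{ roots a tree with at least }r_i\text{ generations}]\le\prod_i\big(4d\sqrt\delta\big)^{r_i}, \tag{S6}
$$

where the root counts as one generation. A tree with exactly $r$ generations activates only sites within distance $r$ of its root.

*Proof of Eq. (5).* The hypothesis implies $4d\sqrt\delta<1$, so all trees are almost surely finite. A site other than the origin can first become damaged only if a neighbour is already damaged and the site is active in at least one copy. If $x\ne0$ is ever damaged, it is therefore joined to the origin by a path whose other sites are all active at some time in $A$ or $B$.

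From the trees activating this path, extract a chain of distinct trees, taken from either copy. Their roots $u_1,\dots,u_m$ and generation numbers $r_i$ can be chosen to satisfy

$$
|u_1|\le r_1+1,\qquad|u_{i+1}-u_i|\le r_i+r_{i+1}+1,\qquad|x-u_m|\le r_m .
$$

With $L=\sum_ir_i$, this gives $|x|\le3L$.

For a given $L$ there are at most $2^L$ sequences $(r_i)$, at most $2^L$ assignments of trees to copies, and at most $(2d+1)^{3L}$ sequences of roots. The copies are dependent, but each separately obeys Eq. (S6), and $\Pr[E_A\cap E_B]\le(\Pr[E_A]\Pr[E_B])^{1/2}$. A specified chain thus has probability at most $(4d\sqrt\delta)^{L/2}$. Summing gives

$$
\sum_{L\ge|x|/3}\vartheta^L\le2\vartheta^{|x|/3}. \qquad ∎
$$

*Proof of freezing.* The same count shows that every connected component of the sites that are ever active in one copy is almost surely finite. Spins on the outer boundary of such a component never move. Every birth inside it descends from a root in the component or on its boundary. There are finitely many such roots, and their trees are finite. The defect pattern in the component is therefore eventually constant, and so is its set $W$ of active sites.

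Suppose $W$ is nonempty. Its spins then follow the free dynamics forever, with their other neighbours fixed. By Lemma 2 there is a fixed number of steps after which, from any state, a chosen spin of $W$ is a defect with probability at least $q/2$. Almost surely this eventually happens. Being active, that defect disappears at the next step, which contradicts the constancy of the pattern.

There are only countably many choices of $W$ and of the starting time. Hence $W$ is almost surely empty, which completes Theorem 2(a). ∎

*Proof of Theorem 2(b).* Let $d=1$, and consider a root or a late-born life at $y$, with last time $\tau$. Its *successors* are its late children and the children of its early children. All of them are born at time $\tau+1$.

On the right there is only one possible site for a successor: $y+1$ if that spin is in the cone at time $\tau$, and $y+2$ otherwise. The same holds on the left. The conditional mean number of successors is therefore at most $2\delta<1$. For any fixed initial configuration, the $k$th round of successors of a root is nonempty with probability at most $(2\delta)^k$. This uses independence of the noise only between different times.

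If its $k$th round is empty, a tree activates no site beyond distance $2k$ from its root. A site with no initial defect within distance $R$ is therefore ever active, in either copy, with probability at most

$$
4\sum_{r>R}(2\delta)^{\lceil r/2\rceil-1},
$$

which tends to zero as $R\to\infty$. Almost surely, the initial state contains such sites for every $R$, arbitrarily far away on both sides.

It follows that, almost surely, there are sites arbitrarily far away on both sides that never move in either copy. Damage cannot cross them. This proves confinement, whether the noise is independent between sites or common to all of them. For independent noise, the trees and the ever-active components are finite, so the proof of freezing above applies unchanged. ∎
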